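\documentclass[12pt]{article}
\usepackage{latexsym,amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}

\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Two-sided volume growth bounds imply\\ sharp isoperimetric inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph in which every ball of radius $r$ has between $f(r)$ and $g(r)$
vertices. We prove an isoperimetric inequality for $G$ in terms of $f$ and $g$.
For $f\asymp a^r$ and $g\asymp b^r$, where $1<a\le b<a^2$, it reads
$|\p A|\ge c\,|A|^{2-\log b/\log a}/\log(2+|A|)$, and this is optimal up to the
constant. For growth $\exp\bigl((1+o(1))r^\gamma\bigr)$, $0<\gamma<1$, it gives the
optimal exponent $2-2^{1-\gamma}$. We also construct a graph of pinched exponential
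growth that contains no tree of pinched exponential growth, answering a question of
Benjamini and Schramm.
\end{abstract}

Say that a graph $G$ has growth between $f$ and $g$ if
$$
f(r)\lesssim |B(v,r)|\lesssim g(r)
$$
for all vertices $v$ and all integers $r\ge0$. Here $B(v,r)$ is the ball of radius $r$
about $v$, the symbol $\lesssim$ denotes inequality up to a constant factor, and
$\asymp$ will denote inequality in both directions. When $f=g$ the growth is called
pinched. Write $\p A$ for the set of vertices that are adjacent to $A$ and not in $A$.

Benjamini and Schramm \cite{BS} proved that pinched growth $a^r$, $a>1$, forces
$|\p A|\gtrsim |A|/\log(2+|A|)$ for finite sets $A$. Too wide a gap between $f$ and $g$
destroys every such inequality. For example, fix $b>1$, put $\kappa=\log_2 b$, and take
the one-ended tree with levels $0,1,2,\dots$ in which a vertex of level $y+1$ has
$2^{\lfloor\kappa(y+1)\rfloor-\lfloor\kappa y\rfloor}$ children. Its growth is between
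$b^{r/2}$ and $b^r$, and a vertex together with its descendants has a single boundary
vertex.

It turns out that this example lies at the threshold, and that the growth does not have
to be either pinched or exponential. For a nondecreasing function $g$ put
$\Delta g(0)=g(0)$ and $\Delta g(r)=g(r)-g(r-1)$ for $r\ge1$.

\begin{theo}\label{main}
Let $f,g:[0,\infty)\to(0,\infty)$ be nondecreasing, and let $G$ be a graph with
$f(r)\le|B(v,r)|\le g(r)$ for all $v$ and all integers $r\ge0$. If $A\subset V(G)$ is
finite and $R$ is an integer with $f(R)\ge2|A|$, then
\begin{equation}\label{e.conv}
|\p A|\ \ge\ \frac{|A|\,f(R)}{2\sum_{r=0}^R\Delta g(r)\,g(R-r)}\,.
\end{equation}
If moreover $\log g$ is concave, then
\begin{equation}\label{e.half}
|\p A|\ \ge\ \frac{|A|\,f(R)}{4\,g(R/2)^2\,\bigl(2+\log\frac{g(R)}{g(R/2)}\bigr)}\,.
\end{equation}
\end{theo}

When $f\asymp g\asymp a^r$ this is the theorem of \cite{BS}, and the proof is a variant of
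the double count used there. Most of our work goes into showing that the bound is the
right one. In the exponential range we obtain the answer up to a constant factor.

\begin{theo}\label{exact}
Let $f(r)=(r+1)^\alpha a^r$ and $g(r)=(r+1)^\beta b^r$, with $\alpha,\beta\ge0$. Assume
either that $1<a<b<a^2$, or that $1<a=b$ and $\alpha\le\beta$. Put
$\theta=\log b/\log a$ and
$$
\Phi(n)=n^{2-\theta}\,\bigl(\log(2+n)\bigr)^{\alpha\theta-2\beta-1}.
$$
In every graph with growth between $f$ and $g$, all finite sets satisfy
$|\p A|\gtrsim\Phi(|A|)$. There is a connected graph with growth between $f$ and $g$
which contains, for every $n\ge1$, a set $A$ with $|A|\asymp n$ and
$|\p A|\lesssim\Phi(n)$.
\end{theo}

For superpolynomial growth in general, we obtain it up to $o(1)$ in the exponent.

\begin{theo}\label{general}
Let $f,g:[0,\infty)\to[1,\infty)$ and $g/f$ be nondecreasing. Suppose that $\log g$ is
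concave, that $\log g(r)/\log r\to\infty$, and that $g(r/2)\le f(r)\le g(r)$ for large
$r$. Then there is a connected graph of bounded degree with
$$
f(r)^{1-o(1)}\le|B(v,r)|\le g(r)^{1+o(1)}\qquad(r\to\infty),
$$
uniformly in $v$, which contains for every large $R$ a set $A$ with
$$
|A|=f(R)^{1+o(1)},\qquad |\p A|\le f(R)^{2+o(1)}/g(R/2)^2 .
$$
\end{theo}

The condition $g(r/2)\le f(r)$ only excludes the range where (\ref{e.half}) says nothing.
For instance, if $0<\gamma<1$ and $\log|B(v,r)|=(1+o(1))r^\gamma$ uniformly in $v$, then
Theorem~\ref{main} gives
$$
|\p A|\ge|A|^{2-2^{1-\gamma}-o(1)},
$$
and Theorem~\ref{general} shows that the exponent cannot be raised.

For Cayley graphs a lower bound on the growth is enough: Coulhon and Saloff-Coste
\cite{CS} proved that $|\p A|\gtrsim|A|/R$ once balls of radius $R$ have $2|A|$ vertices.
The later refinements in \cite{PS,TT} also assume transitivity, and we know of no earlier
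improvement of \cite{BS} for graphs without symmetry. One might hope for a common
generalization of \cite{BS} and \cite{CS}, giving $|A|/\log|A|$ whenever the growth is
pinched and at least exponential. Theorem~\ref{exact} rules this out, since for pinched
growth $(r+1)^\beta a^r$ the optimal bound is $|A|/\log^{\beta+1}|A|$. The infinite
dimensionality does survive. Indeed, $\sup_v|B(v,r)|$ is submultiplicative, so such a
graph has, for some $a>1$, growth between $a^r$ and $b^r$ for every $b>a$. Hence
$|\p A|\ge|A|^{1-o(1)}$.

It matters that the radius is not rescaled. Kontogeorgiou and Winter \cite{KW} built
one-ended trees with growth between $g(r/4)$ and $g(4r)$ for many intermediate functions
$g$. A convolution like the one in (\ref{e.conv}) also appears in the work of Trapman
\cite{Tr} and Biskup \cite{Bi} on long-range percolation in $\Z^d$. There, connection
probabilities $|x-y|^{-2^{1-\gamma}d}$ produce balls of volume $\exp(r^{\gamma+o(1)})$,
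although not uniformly in the center. Our examples are instead lamplighter graphs in
which a lamp can be switched from several places. Such graphs were considered by
Erschler \cite{Er}.

\medskip

The graphs of Theorem~\ref{general} satisfy the growth bounds only up to $o(1)$ in the
exponent, and we have not settled the following.

\begin{prob}
Suppose that $\log f$ is concave and that some infinite graph has pinched growth $f$.
Is (\ref{e.conv}) attained up to a constant factor in some graph of pinched growth $f$?
\end{prob}

Problem~1 of \cite{BS} asks whether every graph of pinched exponential growth contains a
tree of pinched exponential growth. As observed there, such a tree would contain a
subtree with a linear isoperimetric inequality $|\p A|\gtrsim|A|$. Our last result
therefore answers that question in the negative.

\begin{theo}\label{notree}
For every $a>1$ there is a connected graph of pinched growth $a^r$ in which no nonempty
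subgraph satisfies a linear isoperimetric inequality.
\end{theo}

\bigskip

Before the proofs, here is the idea behind the examples. Suppose that a lamplighter who
walks $r$ steps in one direction passes about $\log_2 g(r)$ different lamps. On a walk of
length $R$, about $2\log_2g(R/2)-\log_2g(R)$ lamps are passed in both halves. We may
demand that these be off at the midpoint, since they can be switched off before it and
reset after it. Thus a set that is left at time $R/2$ needs only a fraction
$g(R)/g(R/2)^2$ of its exits. If we only need volume $f(R)$, then a further
$\log_2\bigl(g(R)/f(R)\bigr)$ lamps can be required to be off. The remaining fraction,
$f(R)/g(R/2)^2$, is the one in (\ref{e.half}).

\bigskip
{\noindent\bf Proof of Theorem~\ref{main}.}
There are at least $|A|f(R)/2$ pairs $(v,w)$ with $v\in A$, $w\notin A$ and
$d(v,w)\le R$. For each of them, a geodesic from $v$ to $w$ contains some $u\in\p A$, and
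$d(v,u)+d(u,w)\le R$. For a given $u$, the number of pairs satisfying this inequality is
at most
$$
\sum_{v\in B(u,R)}g\bigl(R-d(v,u)\bigr)=\sum_{r=0}^R\Delta g(r)\,|B(u,R-r)|
\le\sum_{r=0}^R\Delta g(r)\,g(R-r)=:\Sigma .
$$
This proves (\ref{e.conv}).

Since $\Sigma=\sum_{r+r'\le R}\Delta g(r)\Delta g(r')$, symmetry gives
$\Sigma\le2\sum_{r\le R/2}\Delta g(r)\,g(R-r)$. Put $\lambda=g(R)/g(R/2)$. In the last
sum, the terms with $g(r)\le g(R/2)/\lambda$ add up to at most $g(R/2)^2$. If $\log g$ is
concave, then every other term is at most $g(R/2)^2\,\Delta g(r)/g(r)$. The first of
these ratios $\Delta g(r)/g(r)$ is at most $1$. The later ones are at most
$\log\bigl(g(r)/g(r-1)\bigr)$, so they add up to at most $\log\lambda$. Thus
$\Sigma\le2g(R/2)^2(2+\log\lambda)$, which gives (\ref{e.half}).
\qed

\bigskip

We now set up the examples. Let $T$ be a tree in which each edge $e$ carries a finite set
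$L(e)$ of lamps. One lamp may be carried by many edges. For a subgraph $S$ of $T$, let
$|S|$ be its number of edges and $L(S)$ the set of lamps they carry. The lamplighter
graph over $T$ has vertices $(x,\eta)$, where $x\in V(T)$ and $\eta\subset L(T)$ is the
finite set of lamps that are on. The vertices $(x,\eta)$ and $(y,\eta')$ are adjacent if
$xy$ is an edge and $\eta\triangle\eta'\subset L(xy)$. We use two facts.

\begin{itemize}
\item[(a)] If $\Gamma$ is a path from $x$ to $y$, then from $(x,\eta)$ one can reach in
$|\Gamma|$ steps every $(y,\eta')$ with $\eta\triangle\eta'\subset L(\Gamma)$.
\item[(b)] Suppose that a walk of at most $r$ steps goes from $(x,\eta)$ to $(y,\eta')$,
and covers the subtree $S$ of $T$. Write $q=d_T(x,y)$ and $|S|=q+p$. Then
$\eta\triangle\eta'\subset L(S)$ and $q+2p\le r$. If the ball of radius $r$ about $x$ in
$T$ has at most $N$ leaves, where $N\ge2$, then at most $N(p+1)^N$ pairs $(y,S)$ have
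given values of $q$ and $p$.
\end{itemize}
In (b), the edges of $S$ off the path from $x$ to $y$ are crossed at least twice. There
are at most $N$ choices for $y$, and $S$ is then determined by how far it extends from
that path towards each leaf.

The first lemma will tell us where to place the lamps. Call $P\subset\Z$ balanced with
density $\rho$ if any $r$ consecutive integers include $\lfloor\rho r\rfloor$ or
$\lceil\rho r\rceil$ elements of $P$. Two-sided arithmetic progressions are balanced, and
so is $\{x:\lfloor\rho(x+1)\rfloor>\lfloor\rho x\rfloor\}$ for $0<\rho\le1$.

\begin{lem}\label{l.sched}
Let $g$ be as in Theorem~\ref{exact} or Theorem~\ref{general}, and put $k=\log_2g$. There
are countably many balanced sets $P_j$ with densities $\rho_j$, numbers
$m_j\in\{1,2,\dots,\infty\}$, and a nondecreasing function $E\ge1$ with the following
properties. Each integer lies in boundedly many $P_j$. For all intervals of integers
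$I,I_1,\dots,I_N$,
\begin{align}
\sum_j\min\bigl(m_j,|I\cap P_j|\bigr)&\ge k(r)-E(r)&&\text{if }|I|=r,\label{e.s1}\\
\sum_j\min\Bigl(m_j,\sum_{i=1}^N|I_i\cap P_j|\Bigr)&\le k(r)+NE(r)
 &&\text{if }\sum_{i=1}^N|I_i|=r,\label{e.s2}\\
\sum_j\min\bigl(m_j,\lceil\rho_jD\rceil,|I\cap P_j|\bigr)&\le k(D)+E(2D)
 &&\text{if }|I|=2D.\label{e.s3}
\end{align}
In the case of Theorem~\ref{exact} the function $E$ is bounded. In the case of
Theorem~\ref{general}, $E(r)=o(k(r))$.
\end{lem}

{\noindent\bf Proof.}
Let $k'$ be the right derivative of $k$, and let $\kappa=\lim_{r\to\infty}k'(r)$. In both
cases, begin with $\lceil\kappa\rceil$ balanced sets of density
$\kappa/\lceil\kappa\rceil$ and $m_j=\infty$ (none if $\kappa=0$). They contribute
$\kappa r+O(1)$, $\kappa r+O(N)$ and at most $\kappa D+O(1)$ to the three sums. The other
sets come from the disjoint progressions $Q_i=2^i(2\Z+1)$, $i\ge0$. An interval of at
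most $r$ integers contains at most one element of $\bigcup_{2^i>r}Q_i$.

For Theorem~\ref{exact}, take each $Q_i$ with multiplicity
$\lfloor\beta(i+1)\rfloor-\lfloor\beta i\rfloor$ and with $m_j=1$. An interval of $r$
integers meets $Q_i$ whenever $2^{i+1}\le r$. So these sets contribute
$\beta\log_2(r+1)+O(1)$ to (\ref{e.s1}), at most $\beta\log_2(r+1)+O(N)$ to (\ref{e.s2}),
and at most $\beta\log_2(D+1)+O(1)$ to (\ref{e.s3}), as required.

For Theorem~\ref{general}, choose positive integers $n_i\to\infty$ growing so slowly that
$\nu(r):=\sum_{2^i\le r}n_i=o(k(r))$. This is possible since $k(r)/\log r\to\infty$.
Split $Q_i$ into $n_i$ progressions of difference $2^{i+1}n_i$, and list all of them as
$P_1,P_2,\dots$ in order of increasing $i$. The tails $t_j=\sum_{j'\ge j}\rho_{j'}$ satisfy
$t_j\to0$. Also $t_{j+1}/t_j\to1$, because $\rho_j/t_j\le1/n_i$ when $P_j\subset Q_i$.
Let $\tau_j$ be the length of the bounded interval $\{y>0:k'(y)-\kappa\ge t_j\}$. Put
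$m_j=\lceil\rho_j\tau_j\rceil$, and discard $P_j$ if $\tau_j=0$. Then
$$
\tilde k(r):=\kappa r+\sum_j\rho_j\min(\tau_j,r)=\kappa r+\int_0^r t(y)\,dy,
$$
where $t(y)$ is the largest $t_j$ not exceeding $k'(y)-\kappa$, or $0$ if there is none.
Since $t(y)=(1-o(1))(k'(y)-\kappa)$ as $y\to\infty$, we have $\tilde k=k+o(k)$.

The progressions inside $\bigcup_{2^i>r}Q_i$ together contribute at most $N$ to the sum in
(\ref{e.s2}), and at most $1$ to $\tilde k(r)$. Each of the at most $\nu(r)$ others
contributes $\rho_j\min(\tau_j,r)$ to that sum, up to an error of at most $N$. The sum is
therefore $\tilde k(r)+O\bigl(N(\nu(r)+1)\bigr)$. This gives (\ref{e.s2}) and, with $N=1$,
also (\ref{e.s1}). In the same way, the sum in (\ref{e.s3}) is at most
$\tilde k(D)+O(\nu(2D)+1)$. Finally, a nonnegative error that is $o(k)$ remains so when
replaced by its running maximum.
\qed

\bigskip

The second lemma produces a single set with small boundary.

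\begin{lem}\label{l.comb}
Let $g$, $k$ and $E$ be as in Lemma~\ref{l.sched}. Let $D,s,\ell\ge1$ and $h\ge0$ be
integers with $s+\ell\le D$. There are an infinite connected graph $H$, with degrees
bounded in terms of $g$ alone, and a finite set $A\subset V(H)$, such that the following
hold. For all $v$ and $r$, with $N=\lfloor4\min(r,D)/\ell\rfloor+4$,
\begin{equation}\label{e.up}
|B(v,r)|\le N\,2^{NE(r)}\sum_{q+2p\le r}(p+1)^N g(q+p),
\end{equation}
\begin{equation}\label{e.low}
2^{E(r)}\,|B(v,r)|\ge
\begin{cases}
g(r)&\text{if }r\le D,\\
\min(r-D+1,D)\,g(D)&\text{if }r\ge D,\\
2^{-h}g(r)&\text{if }r\ge2s+\ell.
\end{cases}
\end{equation}
Moreover, $|A|=(2D+1)2^\Lambda$ with $|\Lambda-k(D)|\le E(2D)$, and
\begin{equation}\label{e.bd}
|\p A|\lesssim\frac{|A|}{\ell}\;2^{3E(2s)}
\max\Bigl(\frac1{g(s)},\ \frac{2^{-h}g(2s)}{g(s)^2}\Bigr),
\end{equation}
with a constant depending only on $g$.
\end{lem}

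{\noindent\bf Proof.}
The tree $T$ is a comb, equipped with a projection to $\Z$. Its spine is the path
$[0,2D]$. At each multiple $z$ of $\ell$ with $s\le z\le2D$, attach a ray projecting onto
$[z,\infty)$, called a right tooth. Its approach is the segment $[\max(0,z-D),z]$ of the
spine. Symmetrically, at each multiple $z$ of $\ell$ with $0\le z\le2D-s$, attach a left
tooth projecting onto $(-\infty,z]$, with approach $[z,\min(2D,z+D)]$.

An edge of $T$ has type $j$ if it projects to $\{x,x+1\}$ with $x\in P_j$. Take disjoint
pools of lamps, the $j$th of size $m_j$. Every edge of type $j$ will carry one lamp from
pool $j$. Call a path good if it projects injectively and, for every $j$, two of its
type $j$ edges have different lamps from pool $j$ whenever they are fewer than $m_j$ places
apart in its list of type $j$ edges. By (\ref{e.s1}), a good path with $r$ edges carries
at least $k(r)-E(r)$ lamps.

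Along the spine, assign $\min(m_j,\lceil\rho_jD\rceil)$ lamps of pool $j$ in cyclic order.
Then every segment of the spine with at most $D$ edges is good. Let $\Lambda$ be the
number of lamps on the spine. By (\ref{e.s1}) and (\ref{e.s3}),
$|\Lambda-k(D)|\le E(2D)$. Along each tooth, assign the lamps one edge at a time so that
the approach followed by the tooth is good. This is possible since fewer than $m_j$ lamps
of pool $j$ have to be avoided at each step.

For a given tooth, let $\Gamma_1$ be the $s$ edges of its approach nearest to it, and let
$\Gamma_2$ be its own first $s$ edges. By (\ref{e.s1}) and (\ref{e.s2}),
$$
|L(\Gamma_1)\cap L(\Gamma_2)|\ge2k(s)-k(2s)-3E(2s).
$$
Let $J$ consist of these common lamps and $h$ further lamps of $L(\Gamma_1)$. If fewer
than $h$ remain, let $J=L(\Gamma_1)$. Then
\begin{equation}\label{e.J}
|J|\ge\min\bigl(k(s),\ 2k(s)-k(2s)+h\bigr)-3E(2s).
\end{equation}

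In the lamplighter graph over $T$, let $A$ be the set of all $(x,\eta)$ such that $x$ is
on the spine and all lamps in $\eta$ are carried by the spine. For each tooth, attached at
$z$ say, delete the edges that lead into it from those $(z,\eta)\in A$ with
$\eta\cap J\ne\emptyset$. Let $H$ be the component containing $A$. There are $O(D/\ell)$
teeth, and each can be entered from $2^{\Lambda-|J|}$ vertices of $A$. So (\ref{e.J})
gives (\ref{e.bd}).

A ball of radius $r$ in $T$ meets at most $N-2$ teeth. Hence it has at most $N$ leaves,
and each of its subtrees $S$ is a union of at most $N$ edge-disjoint paths that project
injectively. By (\ref{e.s2}), $|L(S)|\le k(|S|)+NE(r)$. Now (\ref{e.up}) follows from (b),
since deleting edges cannot enlarge a ball.

It remains to prove (\ref{e.low}). Let $v=(x,\eta)$. There is a good path of $D$ edges
starting at $x$ that does not use the first edge of any tooth: follow the spine if $x$ is
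on it, and otherwise move away from it. Applying (a) to its initial segments gives the
first bound. For the second, traverse the whole path and then retrace up to
$\min(r-D,D)$ edges without switching any lamp.

If $x$ is off the spine, then the first bound holds for all $r$ and implies the third. So
let $x$ be on the spine, and by symmetry assume $x\le D$. Let $z$ be the least multiple of
$\ell$ with $z\ge x+s$. Then $z-x<s+\ell\le D$. Follow the spine from $x$ to $z$ and
continue along the right tooth at $z$, for $r\ge2s+\ell$ edges in all. This path $\Gamma$
is good and contains $\Gamma_1\cup\Gamma_2$. The lamplighter can switch off all of $J$
while crossing $\Gamma_1$, and may then enter the tooth. The lamps of $J\cap L(\Gamma_2)$
can be reset while crossing $\Gamma_2$. Thus all but at most $h$ lamps of $L(\Gamma)$ can
be left in arbitrary states, which is the third bound.
\qed

\bigskip

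In the next two proofs we apply Lemma~\ref{l.comb} once for each large integer $R$, always
with
$$
h=\bigl\lfloor\log_2\bigl(g(R)/f(R)\bigr)\bigr\rfloor ,
$$
and obtain a graph $H_R$ and a set $A_R$. We then choose $w_R\in V(H_R)\setminus A_R$ and
form a connected graph $G$ by joining $w_R$ to $w_{R+1}$ for every $R$. This does not
change $\p A_R$, and it preserves lower bounds on balls. If all balls of radius $r$ in all
the $H_R$ have at most $V(r)$ vertices, then those in $G$ have at most
$2\sum_{i\le r}V(i)$. This preserves the upper bounds required in both theorems. It is
therefore enough to estimate the balls of $H_R$, uniformly in $R$.

\bigskip
{\noindent\bf Proof of Theorem~\ref{exact}.}
Suppose that $cf(r)\le|B(v,r)|\le Cg(r)$, and let $|A|=n\ge1$. Take the least $R\ge1$ with
$cf(R)\ge2n$. Then $f(R)\asymp n$ and $R\asymp\log(2+n)$, so
$b^R\asymp n^\theta R^{-\alpha\theta}$. By (\ref{e.half}),
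\begin{equation}\label{e.Phi}
|\p A|\gtrsim\frac{f(R)^2}{R^{2\beta+1}\,b^R}\asymp\Phi(n).
\end{equation}

For the example, use $\theta<2$ to fix $\sigma,\eps>0$ with $1-1/\theta<\sigma$ and
$\sigma+\eps<1/2$. Put $s=\lfloor\sigma R\rfloor$ and $\ell=\lfloor\eps R\rfloor$, and let
$D$ be the largest integer with $Dg(D)\le f(R)$. Then $D=R/\theta+O(\log R)$. For large
$R$ we thus have $s+\ell\le D\le R$ and $2s+\ell\le R$. Since $E$ is bounded,
$|A_R|\asymp Dg(D)\asymp f(R)$.

Next, $h=(1-1/\theta)R\log_2b+O(\log R)$, which is at most $s\log_2b$ for large $R$. So
$2^h\le g(2s)/g(s)$, and the maximum in (\ref{e.bd}) is its second term. Hence
$$
|\p A_R|\lesssim\frac{f(R)}{R}\cdot\frac{f(R)}{g(R)}\cdot R^{-\beta}
\asymp\frac{f(R)^2}{R^{2\beta+1}\,b^R},
$$
which matches (\ref{e.Phi}). As $R$ varies, $f(R)$ comes within a constant factor of
every $n$.

We turn to the growth. Since $N=O(1)$, (\ref{e.up}) gives
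$$
|B(v,r)|\lesssim(r+1)^\beta\sum_{p\ge0}(p+1)^Nb^{r-p}\lesssim g(r).
$$
For $r\le D$, the first bound in (\ref{e.low}) gives $|B(v,r)|\gtrsim f(r)$. For $r\ge R$
the third bound does so, because $g/f$ is eventually nondecreasing. Now let $D<r<R$.

If $a=b$, then $D=R-O(\log R)\ge2s+\ell$ and $g(r)/f(r)\asymp g(R)/f(R)$, so the third
bound suffices again. If $a<b$, then $R-D\asymp R$, and we use the second bound. For
$r\ge(D+R)/2$ it gives $|B(v,r)|\gtrsim Dg(D)\gtrsim f(r)$. For $r<(D+R)/2$ it gives
$|B(v,r)|\gtrsim g(D)\asymp f(R)/R\gtrsim f(r)$, since $f(R)/f(r)\ge a^{(R-D)/2}$.
\qed

\bigskip
{\noindent\bf Proof of Theorem~\ref{general}.}
By concavity, $k(2r)\le2k(r)$. Hence $k(r)\le2\log_2f(r)$ for large $r$, and any factor
$2^{o(k(r))}$ is $f(r)^{o(1)}$. Also,
$$
\eps(y):=\sup_{r\ge y}\frac{E(2r)+\log_2(r+1)}{k(r)}
$$
decreases to $0$ as $y\to\infty$. Put
$$
\ell=\Bigl\lceil\max\Bigl(\sqrt R,\ R\,\eps\bigl(\sqrt R\,\bigr)^{1/2}\Bigr)\Bigr\rceil=o(R),
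\qquad s=\lfloor R/2\rfloor-\ell ,
$$
and let $D$ be the largest integer $D\le R$ with $g(D)\le f(R)$. Since $g(R/2)\le f(R)$,
we have $s+\ell\le D$, and clearly $2s+\ell\le R$. The increments of $k$ are bounded, so
$g(D)\asymp f(R)$. Therefore $|A_R|=f(R)^{1+o(1)}$.

The maximum in (\ref{e.bd}) is at most $2f(R)/g(s)^2$, because $g(s)\le f(R)$ and
$g(2s)\le g(R)$. By concavity, $g(s)\ge g(R/2)^{2s/R}=g(R/2)^{1-o(1)}$. This gives the
stated bound on $|\p A_R|$.

Apply the three bounds in (\ref{e.low}) for $r\le D$, for $D<r<R$ and for $r\ge R$,
respectively. In the last range use that $g/f$ is nondecreasing. In each case we get
$|B(v,r)|\gtrsim2^{-E(r)}f(r)$.

If $r<\ell$, then $N\le8$. If $r\ge\ell$, then $r\ge\sqrt R$, and so
$N\le4R/\ell+4\le4\eps(r)^{-1/2}+4$. In both cases (\ref{e.up}) gives, for large $r$ and
uniformly in $R$,
$$
\log_2|B(v,r)|\le k(r)+O\bigl(N(E(r)+\log_2(r+1))\bigr)
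\le\bigl(1+O(\eps(r)^{1/2})\bigr)\,k(r).
$$
This completes the proof.
\qed

\bigskip
{\noindent\bf Proof of Theorem~\ref{notree}.}
The graph will be a tree-like arrangement of finite blocks, whose exits are far apart.
Put $\kappa=\log_2a$. All constants in this proof depend only on $a$.

Given integers $m\ge2$ and $\ell\ge m/\kappa$, let $D=(2^m+1)\ell$. Let $X$ be the
lamplighter graph over the path $[0,D]$, where the edge $\{x,x+1\}$ carries one lamp for
each integer $j\in(\kappa x,\kappa(x+1)]$. A segment with $y$ edges carries between
$\kappa y-1$ and $\kappa y+1$ lamps. For $z\in\{\ell,2\ell,\dots,2^m\ell\}$ put
$j_z=\lfloor\kappa z\rfloor$. The left group at $z$ consists of the lamps
$j_z-m+1,\dots,j_z$, and the right group consists of $j_z+1,\dots,j_z+m$. They are carried
by $[z-\ell,z]$ and $[z,z+\ell]$, respectively. Call $(z,\eta)$ a port if the lamps $j$ and
$j+m$ are in the same state for every $j$ in the left group. Let $U$ be the set of ports.
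We claim that for all $v=(x,\eta)\in V(X)$:
\begin{itemize}
\item[(i)] $|B_X(v,r)|\lesssim a^r$ for all $r$, and $|B_X(v,r)|\gtrsim a^r$ for $r\le D/2$;
\item[(ii)] $\sum_{u\in U}a^{-d(v,u)}\asymp1$;
\item[(iii)] distinct ports are at distance at least $m/\kappa$.
\end{itemize}

Part (i) follows from (a), and from (b) with $N=2$. For (ii), suppose that
$q=|z-x|\ge\ell$. Any segment $S$ containing $x$ and $z$ carries a whole group at $z$. So
exactly a fraction $2^{-m}$ of the vertices $(z,\eta')$ with
$\eta\triangle\eta'\subset L(S)$ are ports. By (a), the ports over $z$ contribute at least
$2^{-m-1}$ to the sum in (ii). By (b), they contribute at most a constant times
$$
2^{-m}\sum_{p\ge0}(p+1)^2\,a^{q+p}\,a^{-q-2p}\lesssim2^{-m}.
$$
At most two of the $2^m$ values of $z$ have $|z-x|<\ell$. Each of these contributes
$O(1)$, by the same estimate without the factor $2^{-m}$. This proves (ii).

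For (iii), ports over different points are at distance at least $\ell$. Two ports over the
same $z$ differ either at a lamp outside both groups, or at a pair of lamps $j$ and $j+m$.
In either case a walk between them covers a segment carrying at least $m+1$ lamps, and
such a segment has at least $m/\kappa$ edges.

Attach to $X$ a path starting at $(0,\emptyset)$, and call its far end $o$ the root. By
(ii), we can choose its length, depending only on $a$, so that
$$
W:=\sum_{u\in U}a^{-d(o,u)-1}\le\tfrac12 .
$$
Call the resulting graph a block. It still satisfies (i)--(iii), with other constants.
Moreover, $W\gtrsim1$ and $d(o,U)\ge\ell$.

For $n\ge2$, let $X_n$ be a block with $m=n$ and $\ell=\ell_n\ge n/\kappa$, and let $D_n$
and $W_n$ be its values of $D$ and $W$. Start with $G_2=X_2$. To form $G_{n+1}$, join each
port of each copy of $X_n$ in $G_n$, by single edges, to the roots of $M_n$ new copies of
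$X_{n+1}$. We choose $\ell_{n+1}$ larger than the diameter $\delta_n$ of $G_n$, and we let
$M_n$ be the least positive integer with
$$
\Pi_n:=\prod_{i=2}^nM_iW_i\ge1 .
$$
Since $1\lesssim W_n\le1/2$, induction shows that $\Pi_n\le2$ and $M_n\lesssim1$. Let
$G=\bigcup_nG_n$. We refer to the copies of $X_n$ as generation $n$.

Let $v$ lie in a block of generation $n$. For $j>n$, let $\mathcal R_j$ be the set of
roots of the generation $j$ blocks descending from it. All edges between blocks are
bridges, so (ii) gives
\begin{equation}\label{e.roots}
\sum_{w\in\mathcal R_j}a^{-d(v,w)}\asymp\Pi_{j-1}/\Pi_n\asymp1 .
\end{equation}

Let $Y(v)$ be the union of the block of $v$ and all its descendants. By (i) and
(\ref{e.roots}), each generation of $Y(v)$ has $O(a^r)$ vertices in $B(v,r)$, for every
$r$. In particular, generation $j$ of $Y(v)$ has $O(a^{\delta_j})$ vertices altogether.
The $\delta_j$ are distinct integers, so the generations with $\delta_j\le r$ contain
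$O(a^r)$ vertices in total. Let $j\ge n$ be the first generation with $\delta_j>r$. The
ball $B(v,r)$ does not reach generation $j+2$, because crossing a block of generation
$j+1$ takes at least $\ell_{j+1}>r$ steps. Thus $|B(v,r)\cap Y(v)|\lesssim a^r$.

Let $v_i$ be the port through which a path from $v$ enters the $i$th ancestor of its
block, and let $v_0=v$. Then $B(v,r)$ is covered by the sets $B(v_i,r-i)\cap Y(v_i)$.
Summing over $i$ gives $|B(v,r)|\lesssim a^r$.

For the lower bound, let $j>n$ and $R=\lfloor D_j/2\rfloor$. Every $w\in\mathcal R_j$ has
$d(v,w)\le\delta_{j-1}+1\le R$. So (i) and (\ref{e.roots}) give $|B(v,R)|\gtrsim a^R$. For
$r\le R$, the ball $B(v,R)$ is covered by the balls of radius $R-r$ centered in $B(v,r)$.
By the upper bound, $a^R\lesssim|B(v,r)|\,a^{R-r}$. Since $j$ can be arbitrarily large,
$|B(v,r)|\gtrsim a^r$ for every $r$. Hence $G$ has pinched growth $a^r$.

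Now let $H$ be any subgraph of $G$, and let $v\in V(H)$. Take $n$ large, with
$v\in V(G_{n-1})$, and let $K$ be the vertex set of the component of $v$ in $H\cap G_n$.
Suppose that $K$ contains $t$ ports of generation $n$. The boundary of $K$ in $H$ consists
of roots of generation $n+1$ attached to these ports, so $|\p_HK|\le M_nt$. By (iii) and
$\ell_n\ge n/\kappa$, these ports are at distance at least $n/\kappa$ from one another and
from $v$. The balls of radius $\lfloor n/(3\kappa)\rfloor$ about them are therefore
disjoint. Since $K$ is connected and contains $v$, each of these balls contains at least
$\lfloor n/(3\kappa)\rfloor$ vertices of $K$. Consequently $|\p_HK|\lesssim|K|/n$, and $n$
is arbitrarily large.
\qed

\bigskip

Finally, Theorem~\ref{main} has a local form, extending the finite version in \cite{BS}.
Its proof uses the lower bound only for the balls $B(v,R)$ with $v\in A$, and the upper
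bound only for the balls $B(u,r)$ with $u\in\p A$ and $r\le R$. Inequalities
(\ref{e.conv}) and (\ref{e.half}) therefore hold in any graph, finite or infinite, in
which these balls satisfy the two bounds.

\end{document}
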